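\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\W{\mathcal{W}}
\def\F{\mathcal{F}}
\def\M{\mathsf{M}}
\def\A{(\mathbf{A}_{\beta,q,\gamma})}

\title{\bf A short proof of the mean Wasserstein rates
for occupation measures of ergodic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In~\cite{PP}, Pag\`es and Panloup extended the Fournier--Guillin bounds on the
mean Wasserstein distance to random measures on $\R^d$ that need not come from a
stationary or Markov process. We give a short, self-contained proof of their
theorem. It needs no decomposition of $\R^d$ into rings and no analysis of a
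double series. It uses one coupling along the dyadic grids of the whole space, one
H\"older inequality and geometric sums. All the rates are recovered, with a better
dependence on the moment. So is the criterion based on conditional convergence to
equilibrium.
\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the proof of \cite[Theorem~2.3]{PP}, the
abstract result from which all the rates of that work are derived. The theorem
turns a bound on $\E|\nu_t(A)-\nu(A)|$, valid for each Borel set $A$, into a bound
on the mean Wasserstein distance between a random distribution $\nu_t$ and its
limit $\nu$. Here, for $p>0$ and two distributions $\mu,\mu'$ on $\R^d$,
\[
\W_p^p(\mu,\mu')=\inf_\Gamma\int|x-y|^p\,\Gamma(dx,dy)\in[0,+\infty],
\]
where $\Gamma$ runs over the couplings of $\mu$ and $\mu'$.

The proof in~\cite{PP} follows Fournier and Guillin~\cite{FG}, who built on
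Dereich, Scheutzow and Schottstedt~\cite{DSS}. It has three layers. The first is a
multiscale coupling on a cube \cite[Lemma~2]{DSS}. The second cuts $\R^d$ into
rings, normalizes and rescales both measures on each ring, and glues the couplings
together \cite[Lemmas~5 and~6]{FG}. The outcome is a double series over rings and
scales. The third layer estimates this series, through a lemma with three cases
followed by six separate computations \cite[Section~3]{PP}. Rings also handle
unbounded supports in~\cite{Lei,Fou,Jun}. For bounded supports a single series is
enough, and short proofs are known: see~\cite{WB,CNR} and, recently,
\cite[Theorem~1.3 and Remark~2.2]{Zig}.

We show that a single series is also enough on $\R^d$, for every moment order
$q>p$. This rests on two observations.

\smallskip
\noindent$\bullet$ The matching used for bounded supports can be run on the grids
of mesh $2^j$, $j\in\Z$, of the whole space. Since the two measures have the same
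mass, \emph{the cell containing the origin can be omitted at every scale}. The
large scales then only see the tails, and the second layer disappears.

\smallskip
\noindent$\bullet$ Small scales produce the exponent $\frac pd$ and large scales the
exponent $1-\frac pq$. H\"older's inequality controls a whole grid at once, with any
exponent below $\frac q{d+q}$. This threshold is \emph{a weighted mean of $\frac pd$
and $1-\frac pq$}, so it does not limit the rate. This replaces the third layer.

\smallskip
The two tools are classical. Multiscale bounds go back to Dudley~\cite{Dud}.
Matching greedily from fine to coarse scales is the idea behind the embedding of
Indyk and Thaper~\cite{IT}, and it is also used in~\cite{Zig}. Our H\"older estimate
is a discrete Carlson inequality. Such inequalities were applied to this problem by
Horowitz and Karandikar~\cite{HK} and, with a free exponent as here, by Cosso,
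Martini and Perelli~\cite{CMP}. These two works use one smoothing scale, which does
not give the rates of~\cite{FG} for $\W_p$. Our contribution is to combine the two
tools without loss.

Section~\ref{sec:results} states the abstract theorem and its consequence for
occupation measures, which is \cite[Theorem~2.5]{PP}. They are proved in
Sections~\ref{sec:main} and~\ref{sec:crit} respectively. No result from the papers
cited above is used in the proofs.

\paragraph{Notation}
$\bullet$ We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum
norm, and $\|Z\|_q=(\E|Z|^q)^{1/q}$.

\noindent$\bullet$ For a measure $\mu$ on $\R^d$, $M_\mu(q)=\int|x|^q\mu(dx)$, and
$\mu|_Q$ is the restriction of $\mu$ to $Q$.

\noindent$\bullet$ For $x\in\R^d$, $[x]\in\Z^d$ is obtained by rounding each
coordinate \emph{toward zero}.

\section{Main Results}\label{sec:results}

\subsection{The abstract theorem}

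For $j\in\Z$, the \emph{cells of level $j$} are the boxes
\[
Q_{j,z}=\{x\in\R^d:\ [2^{-j}x]=z\},\qquad z\in\Z^d.
\]
They partition $\R^d$ and have diameter at most $2^{j+1}\sqrt d$. Each one lies in a
cell of level $j+1$, because $[x/2]=[[x]/2]$. Moreover $Q_{j,0}=(-2^j,2^j)^d$, and
$|x|\ge2^j|z|_\infty$ on $Q_{j,z}$.

\begin{prop}[A single series on $\R^d$]\label{prop:coupling}
For every $p>0$ and all distributions $\mu,\mu'$ on $\R^d$,
\[
\W_p^p(\mu,\mu')\le(4\sqrt d)^p\sum_{j\in\Z}2^{pj}\Delta_j(\mu,\mu'),
\qquad
\Delta_j(\mu,\mu'):=\sum_{z\ne0}\big|\mu(Q_{j,z})-\mu'(Q_{j,z})\big|.
\]
\end{prop}

Fix $0<p<q$, $\beta\in(0,1)$, $\gamma>0$ and $t_0>0$. Let $\nu$ be a distribution
and $(\nu_t)_{t\ge t_0}$ a family of random distributions on $\R^d$. The assumption
of~\cite{PP} asks for deterministic distributions $\pi_t$ and constants
$\kappa,\M\in(0,+\infty)$ such that, for all $t\ge t_0$,
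\[
\A\quad
\begin{cases}
(i)&\E|\nu_t(A)-\nu(A)|\le\kappa\min\big(\pi_t(A),\,t^{-\gamma}\pi_t(A)^\beta\big)
\quad\text{for every Borel set }A,\\
(ii)&M_{\pi_t}(q)\le\M.
\end{cases}
\]
We leave out one critical configuration, which is also left out in~\cite{PP}, by
assuming that
\begin{equation}\label{eq:noncrit}
\frac pd\ne1-\frac pq\qquad\text{or}\qquad\frac pd>1-\beta.
\end{equation}
All the rates are described by
\begin{equation}\label{eq:rate}
\theta=\min\Big(\frac pd,\,1-\frac pq\Big),\qquad
R(t)=\begin{cases}
t^{-\frac{\gamma\theta}{1-\beta}}&\text{if }\theta<1-\beta,\\
t^{-\gamma}\log(1+t)&\text{if }\theta=1-\beta,\\
t^{-\gamma}&\text{if }\theta>1-\beta.
\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Assume~\eqref{eq:noncrit}. There is a constant $C=C(p,q,d,\beta,\gamma,t_0)$ such
that the following holds for every $t\ge t_0$.

\smallskip
\noindent$(a)$ Under $\A$,
\[
\E\,\W_p^p(\nu_t,\nu)\le C\kappa\,\M^{p/q}R(t).
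\]
$(b)$ One has
\[
S(t):=\sum_{n,\ell\ge0}2^{p(n-\ell)}
\min\big(2^{-qn},\,t^{-\gamma}2^{-q\beta n}2^{d(1-\beta)\ell}\big)\le CR(t).
\]
\end{thm}

Claim $(b)$ plays no role in the proof of $(a)$. It is included because
\cite[Theorem~2.3]{PP} allows $\A$ to be replaced by a bound
$\E\,\W_p^p(\nu_t,\nu)\le K\M S(t)$, and $(b)$ covers that variant.

\begin{rem}
$\blacktriangleright$ Let us check that Theorem~\ref{thm:main} contains
\cite[Theorem~2.3]{PP}. There $\beta,\gamma\le\frac12$ and
$\M=1\vee\sup_{t\ge t_0}M_{\pi_t}(q)$, and the prefactor is $\M\ge\M^{p/q}$. Since
$\frac pd<1-\frac pq$ is equivalent to $\frac pq<\frac d{d+q}$, we have
\[
R(t)=\begin{cases}
t^{-\frac{\gamma p}{d(1-\beta)}}
 &\text{if }p<d(1-\beta)\text{ and }\frac pq<\frac d{d+q},\\
t^{-\gamma}\log(1+t)&\text{if }p=d(1-\beta)\text{ and }\frac pq<\beta,\\
t^{-\gamma}&\text{if }p>d(1-\beta)\text{ and }\frac pq<\beta.
\end{cases}
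\]
In each line, reversing the strict inequality on $\frac pq$ gives
$R(t)=t^{-\frac{\gamma(q-p)}{q(1-\beta)}}$. These are the six regimes
of~\cite{PP}, and~\eqref{eq:noncrit} holds in all of them. The boundary case
$p>d(1-\beta)$, $\frac pq=\beta$ is covered here as well.

\noindent$\blacktriangleright$ If $q>p/\beta$, one of the three displayed lines
applies, and taking $p$-th roots gives the bounds of~\cite{PP} on
$\|\W_p(\nu_t,\nu)\|_p$. The power $-\frac1p$ printed there on the logarithm is a
misprint for $\frac1p$. Indeed, take $|x|=1$, $t_0=1$,
$\pi_t=\nu=\frac12(\delta_0+\delta_x)$ and
$\nu_t=\nu+\frac12t^{-\gamma}(\delta_x-\delta_0)$. Then $\A$ holds and
$\W_p^p(\nu_t,\nu)=\frac12t^{-\gamma}$.

\noindent$\blacktriangleright$ The empirical measure of $\lceil t\rceil$ independent
samples of $\nu$ satisfies $(i)$ with $\pi_t=\nu$, $\kappa=2$ and
$\beta=\gamma=\frac12$. This gives the rates of \cite[Theorem~1]{FG}.
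\end{rem}

\subsection{The criterion for occupation measures}

Let $(X_t)_{t\ge0}$ be a right continuous $\R^d$-valued process, adapted to a
filtration $(\F_t)_{t\ge0}$. We now take $\nu_t=\frac1t\int_0^t\delta_{X_u}du$, and we
set $\bar\nu_t(A)=\E\,\nu_t(A)$.

\begin{thm}\label{thm:crit}
Let $q>1$, $\gamma\in(0,\frac12]$, and let $\nu$ be a distribution on $\R^d$. Suppose
that a bounded Borel function $e\ge0$ and random variables $\Upsilon_{v,u}\ge0$
satisfy
\[
\begin{cases}
\|\mathcal L(X_v\,|\,\F_u)-\nu\|_{TV}\le\Upsilon_{v,u}\,e(v-u)
 \quad\text{for all }0\le u\le v,\\[2pt]
\int_0^te(u)\,du=O(t^{1-2\gamma})\quad\text{as }t\to+\infty,\\[2pt]
c_q:=\sup_{u\le v}\|\Upsilon_{v,u}\|_q<+\infty,\qquad
m_q:=\sup_{u\ge0}\E|X_u|^q<+\infty.
\end{cases}
\]
Then $M_\nu(q)\le m_q$, and $\A$ holds for every $t_0>0$ with
$\beta=\frac12(1-\frac1q)$, $\pi_t=\frac12(\bar\nu_t+\nu)$ and $\M=1\vee m_q$.
Hence, if $p\in(0,q)$ satisfies~\eqref{eq:noncrit}, there is a constant $K$ such
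that, for $t\ge t_0$,
\begin{equation}\label{eq:crit}
\E\,\W_p^p(\nu_t,\nu)\le K\M^{p/q}\,t^{-\gamma(\rho\wedge1)},
\qquad\rho=\min\Big(\frac{2pq}{d(q+1)},\,\frac{2(q-p)}{q+1}\Big),
\end{equation}
with an extra factor $\log(1+t)$ when $\rho=1$.

If $c_q$ and $m_q$ are finite for all $q>1$, then for all $p,\varepsilon>0$ there is
a constant $K$ such that, for $t\ge t_0$,
\begin{equation}\label{eq:all}
\|\W_p(\nu_t,\nu)\|_p\le K\begin{cases}
t^{-\frac{2\gamma}d(1-\varepsilon)}&\text{if }p\le\frac d2,\\
t^{-\frac\gamma p}&\text{if }p>\frac d2.
\end{cases}
\end{equation}
\end{thm}

\begin{rem}
This is \cite[Theorem~2.5]{PP}, with its cases gathered in~\eqref{eq:crit} and two
misprints corrected. The threshold $\frac{dq}{q+1}$ in the first case there should
be $\frac{dq}{d+q}$. The supremum that bounds $\M$ should run over all times, since
$\bar\nu_t$ involves the times before $t_0$.
\end{rem}

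\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{Proof of Proposition~\ref{prop:coupling}.}
We match as much mass as possible inside each cell, and pass the rest to the next
level. Fix $k\in\Z$ and set $\mu_k=\mu$, $\mu'_k=\mu'$. For $j\ge k$, let
\[
\Gamma_j=\sum_{Q\text{ of level }j}
\frac{\mu_j|_Q\otimes\mu'_j|_Q}{\mu_j(Q)\vee\mu'_j(Q)}\qquad(0/0=0).
\]
Subtracting the two marginals of $\Gamma_j$ from $\mu_j$ and $\mu'_j$ leaves
nonnegative measures, which we call $\mu_{j+1}$ and $\mu'_{j+1}$.

Let $Q$ be a cell of level $j$. Since the partitions are nested, the steps before
$j$ remove equal masses from the two measures on $Q$. Step $j$ then removes
$\mu_j(Q)\wedge\mu'_j(Q)$ from both. Hence
\[
\mu_{j+1}(Q)=\big(\mu(Q)-\mu'(Q)\big)^+,\qquad
\mu'_{j+1}(Q)=\big(\mu'(Q)-\mu(Q)\big)^+.
\]
The measures $\mu_{j+1}$ and $\mu'_{j+1}$ have the same total mass, and one of them
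vanishes on $Q_{j,0}$. So this mass is at most $\Delta_j=\Delta_j(\mu,\mu')$.

As $j\to+\infty$, $\Delta_j\le(\mu+\mu')(\R^d\setminus Q_{j,0})\to0$. Thus
$\sum_{j\ge k}\Gamma_j$ is a coupling of $\mu$ and $\mu'$. The mass of $\Gamma_k$ is
at most $1$ and that of $\Gamma_{j+1}$ is at most $\Delta_j$, so the bound on the
diameters of the cells gives
\[
\W_p^p(\mu,\mu')\le(2^{k+1}\sqrt d)^p+\sum_{j\ge k}(2^{j+2}\sqrt d)^p\Delta_j.
\]
Let $k\to-\infty$.\hfill$\Box$

\medskip
The moment assumption enters through the following estimate.

\begin{lem}\label{lem:holder}
Let $\pi$ be a distribution with $M_\pi(q)\le1$, and let
$0\le s<s_*:=\frac q{d+q}$. Then
\[
\sum_{z\ne0}\pi(Q_{j,z})^{1-s}\le C_{d,q,s}\,h_j(s),\qquad
h_j(s):=\begin{cases}2^{-dsj}&\text{if }j\le0,\\
2^{-q(1-s)j}&\text{if }j\ge0.\end{cases}
\]
\end{lem}

\begin{proof}
For $s=0$ the sum is at most $1\wedge2^{-qj}$, by Markov's inequality. For $s>0$,
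set $r=2^j$, $w_z=1\vee(r|z|_\infty)$ and $m=q(1-s)/s$. The condition $s<s_*$ means
that $m>d$. Since $\sum_zw_z^q\,\pi(Q_{j,z})\le1+M_\pi(q)\le2$, H\"older's inequality
gives
\[
\sum_{z\ne0}\pi(Q_{j,z})^{1-s}\le2^{1-s}\Big(\sum_{z\ne0}w_z^{-m}\Big)^s
\le C_d\Big(\sum_{k\ge1}\frac{k^{d-1}}{(1\vee rk)^m}\Big)^s.
\]
If $r\ge1$, the last series is a constant times $r^{-m}$. If $r\le1$, splitting it at
the integer $1/r$ bounds it by
$r^{-d}+r^{-m}\int_{1/r}^\infty y^{d-1-m}dy$, a constant times $r^{-d}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
The constant $C$ may change from line to line. Set $\alpha=1-\beta$ and
$\eta=(t/t_0)^{-\gamma/\alpha}\in(0,1]$. Call $s$ \emph{admissible} if
$0\le s\le\alpha$ and $s<s_*$. For such $s$ and every $y>0$,
\begin{equation}\label{eq:interp}
\min(1,t^{-\gamma}y^\alpha)\le C\min\big(1,(\eta y)^\alpha\big)\le C(\eta y)^s.
\end{equation}

\noindent$(a)$ Dilating all the measures by $\M^{-1/q}$ preserves $\A(i)$ and divides
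$\W_p^p$ by $\M^{p/q}$, so we may assume that $\M=1$. Put
$D_j=\kappa^{-1}\E\,\Delta_j(\nu_t,\nu)$. By Proposition~\ref{prop:coupling}, it is
enough to show that $\sum_j2^{pj}D_j\le CR(t)$.

By $\A(i)$ and~\eqref{eq:interp},
$\E|\nu_t(A)-\nu(A)|\le C\kappa\,\eta^s\pi_t(A)^{1-s}$. Lemma~\ref{lem:holder} then
yields
\begin{equation}\label{eq:scale}
D_j\le C\eta^sh_j(s)\qquad\text{for every $j\in\Z$ and every admissible $s$},
\end{equation}
where $C$ also depends on $s$.

Let $u_j=\min(2^{dj},2^{-qj})\le1$. The number $2^{pj}h_j(s)$ equals $u_j^{p/d-s}$
for $j\le0$ and $u_j^{1-p/q-s}$ for $j\ge0$, so it is at most $u_j^{\theta-s}$. We
use~\eqref{eq:scale} with the exponent $0$ when $u_j<\eta$, and with a fixed
admissible $s$ otherwise. Since $u_j$ decreases geometrically on both sides of
$u_0=1$,
\[
\sum_{j\in\Z}2^{pj}D_j
\le C\sum_{j:\,u_j<\eta}u_j^\theta+C\eta^s\sum_{j:\,u_j\ge\eta}u_j^{\theta-s}
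\le C\begin{cases}
\eta^\theta&\text{if }\theta<s,\\
\eta^s\big(1+\log\frac1\eta\big)&\text{if }\theta=s,\\
\eta^s&\text{if }\theta>s.
\end{cases}
\]
It remains to choose $s$. The identity
\[
s_*=\frac d{d+q}\cdot\frac pd+\frac q{d+q}\cdot\Big(1-\frac pq\Big)
\]
shows that $\theta\le s_*$, with equality exactly when $\frac pd=1-\frac pq$.
So~\eqref{eq:noncrit} says that $\theta\wedge\alpha<s_*$. We can therefore take
$s=\alpha$ if $\theta\ge\alpha$, and the midpoint of $(\theta,\alpha\wedge s_*)$ if
$\theta<\alpha$. With this choice the bound above is at most $CR(t)$.

\smallskip
\noindent$(b)$ Group the terms according to $j=n-\ell$, and write
$S(t)=\sum_j2^{pj}D_j$ with a new sequence $(D_j)$. By~\eqref{eq:interp} with
$y=2^{qn+d\ell}$, for every admissible $s$,
\[
D_j\le C\eta^s2^{-dsj}\sum_{n\ge j\vee0}2^{-(q-(d+q)s)n}\le C\eta^sh_j(s).
\]
This is~\eqref{eq:scale}, which was the only property of $(D_j)$ used in the
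summation.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

We check $\A$ by the covariance argument of \cite[Section~4.2]{PP}. Fix a Borel set
$A$ and let $Y_u=\mathbf 1_A(X_u)-\nu(A)$. Then
\begin{equation}\label{eq:first}
\E|\nu_t(A)-\nu(A)|\le\frac1t\int_0^t\E|Y_u|\,du\le2\pi_t(A).
\end{equation}
For $u\le v$, we condition on $\F_u$ and apply H\"older's inequality. As $|Y_u|\le1$
and $2\beta=1-\frac1q$,
\[
\E[Y_uY_v]\le e(v-u)\,\E\big[\Upsilon_{v,u}|Y_u|\big]
\le c_q\,e(v-u)\,(\E|Y_u|)^{2\beta}.
\]
Integrate over $0\le u\le v\le t$, and use Jensen's inequality and~\eqref{eq:first}.
For $t\ge t_0$ this gives
\[
\E|\nu_t(A)-\nu(A)|^2
\le\frac{2c_q}t\Big(\int_0^te(u)\,du\Big)\big(2\pi_t(A)\big)^{2\beta}
\le Kt^{-2\gamma}\pi_t(A)^{2\beta},
\]
with $K$ independent of $t$ and $A$. Together with~\eqref{eq:first}, this proves
$\A(i)$.

In particular $\bar\nu_t(A)\to\nu(A)$ for every Borel set $A$. By Fatou's lemma,
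\[
M_\nu(q)=\int_0^\infty\nu(|x|^q>y)\,dy
\le\liminf_{t\to+\infty}M_{\bar\nu_t}(q)\le m_q,
\]
and $\A(ii)$ follows. Since $\theta/(1-\beta)=\rho$, the bound~\eqref{eq:crit} is
Theorem~\ref{thm:main}$(a)$.

Finally, as $q\to+\infty$, $1-\beta$ decreases to $\frac12$ and $1-\frac pq$ tends to
$1$. If $p\le\frac d2$, then for large $q$ we have $\frac pd<1-\beta<1-\frac pq$, so
that $R(t)^{1/p}=t^{-\frac{2\gamma}d\frac q{q+1}}$. If $p>\frac d2$, then for large
$q$ we have $\theta>1-\beta$, so that $R(t)^{1/p}=t^{-\gamma/p}$.
Condition~\eqref{eq:noncrit} holds in both cases, and~\eqref{eq:all}
follows.\hfill$\Box$

\end{document}
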